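\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\setlist{noitemsep}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\s}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Lsev}{L_{\mathrm{sev},\nu}(\s X)}
\newcommand{\SP}{\mathrm{SP}_{c,\nu,r}(\s X)}
\newcommand{\dend}{\hfill$\triangle$}
\newcommand{\rend}{\hfill$\diamond$}
\newcommand{\keys}[1]{\noindent{\small\itshape #1}\par\medskip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sol}{sol}
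\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title{A short proof of the continuous dependence on the coefficients of evolutionary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Picard \cite{Pic09} observed that many linear equations of mathematical physics have the form
\[
   (\partial_t\s M+\s A)u=f,
\]
where the \emph{material law} $\s M$ is a bounded operator in space-time and $\s A$ contains the spatial derivatives. In exponentially weighted $L^2$-spaces, a positivity condition then yields a bounded and causal solution operator. This was extended to time-dependent coefficients in \cite{PTWW13,Wau15}.

In homogenization one meets material laws that converge only weakly. Building on \cite{Wau13}, Waurick proved that the solution operator depends continuously on $\s M$ in the weak operator topology, provided that $\s A$ satisfies a compactness condition and the commutators of $\partial_t$ and $\s M$ stay bounded \cite[Theorem 5.2.3]{Wau16}. For time-shift invariant material laws, results of this kind reduce to stationary problems by the Fourier--Laplace transformation; see \cite{STW22,BSW23}. In the non-autonomous case, we know of no proofs other than those in \cite{Wau13,Wau16}.

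The aim of this note is a simpler proof of that theorem. The proof in \cite{Wau16} regularizes the solutions in time and extracts subnets. It then passes to the limit by a weak-strong principle that rests on causality, and finally removes the regularization. We instead integrate the equation once. With $\s J=\partial_t^{-1}$ it becomes
\[
   \s Mu+\s A\s Ju=\s Jf .
\]
Thus $\s Ju$ is controlled in time and in space, and bounds for two different exponential weights confine it to a compact set. Subtracting the integrated equations for two material laws then gives the theorem. The passage to the limit needs no regularization, no subnets and no causality. The integrated equation also shortens the underlying solution theory. We prove that theory as well, so no result of \cite{Wau16} is used.

Section~\ref{s:set} states the results. Section~\ref{s:sol} contains the solution theory and Section~\ref{s:weak} the proof of the main theorem. Section~\ref{s:strong} treats the companion results for the norm and the strong operator topologies. There we find that \cite[Theorem 5.1.3]{Wau16} needs an additional assumption. The comments in Section~\ref{s:com} compare our hypotheses with those of \cite{Wau16} and record the origin of the ideas used.

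\subsection*{Some Remarks on the Notation}

Hilbert spaces are complex, and scalar products are linear in the second argument. Weak convergence is written $\wto$. We fix a Hilbert space $\s X$ and numbers $\nu,c,r>0$. For $\mu\geq\nu$, the space $L^2_\mu=L^2_\mu(\R;\s X)$ has the norm
\[
   \|f\|_\mu=\Big(\int_\R\|f(t)\|^2e^{-2\mu t}\,dt\Big)^{1/2}.
\]
We put $\s D_\nu=\bigcap_{\mu\geq\nu}L^2_\mu$. Multiplication by $\mathds 1_{(-\infty,t)}$ is denoted by $Q_t$. If $\s T$ acts in $\s D_\nu$, then $\s T^\mu$ is its closure in $L^2_\mu$. We drop the index $\mu$ when the weight is fixed.

The weak derivative $\partial_{t,\mu}$ in $L^2_\mu$ has domain $H^1_\mu$. By Plancherel's theorem it is unitarily equivalent to multiplication by $i\xi+\mu$. Hence, for $\eps>0$, the operators
\[
  \s J=\partial_{t,\mu}^{-1},\qquad \s R_\eps=(1+\eps\partial_{t,\mu})^{-1}
\]
have the following properties. Each of $\s J$, $\s J^*$, $\s R_\eps$ maps $L^2_\mu$ boundedly onto $H^1_\mu$. We have $\|\s J\|\leq1/\mu$ and $\|\s R_\eps\|\leq1$, and $\s R_\eps\to1$ strongly as $\eps\to0$. The operator $2\mu\s J-1$ is unitary. Finally, $\s J$ and $\s R_\eps$ are the convolutions with $\mathds 1_{(0,\infty)}$ and $\eps^{-1}e^{-t/\eps}\mathds 1_{(0,\infty)}$. So they do not depend on $\mu$ and leave $\s D_\nu$ invariant.

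\section{The Setting and the Main Theorem}\label{s:set}
\keys{standard evolutionary mappings $\cdot$ the spatial operator $\cdot$ the set $\SP$ $\cdot$ Theorem~\ref{t:main}}

We use the framework of \cite{Wau16}.

\begin{Definition}
A linear map $\s M\colon\s D_\nu\to\s D_\nu$ is \emph{standard evolutionary}, written $\s M\in\Lsev$, if it extends to a bounded operator $\s M^\mu$ in $L^2_\mu$ for every $\mu\geq\nu$ and $\limsup_{\mu\to\infty}\|\s M^\mu\|<\infty$. A subset of $\Lsev$ is \emph{bounded} if $\|\s M^\mu\|$ is bounded uniformly in its elements $\s M$ and in $\mu\geq\nu$. A net $(\s M_\iota)_\iota$ converges to $\s M$ in the \emph{weak} (\emph{strong}) \emph{operator topology} if $\s M_\iota^\mu\to\s M^\mu$ in that topology for every $\mu\geq\nu$.\dend
\end{Definition}

\begin{Hypothesis}[on the spatial operator]\label{h:A}
The linear operator $\s A\colon\dom(\s A)\subseteq\s D_\nu\to\s D_\nu$ is densely defined and closable in $L^2_\mu$ for every $\mu\geq\nu$, and for all such $\mu$:
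\begin{enumerate}[label=(\alph*)]
\item $\s J\s A\subseteq\s A^\mu\s J$;
\item $\Re\langle Q_t\s A\phi,\phi\rangle_\mu\geq0$ for $\phi\in\dom(\s A)$ and $t\in\R$;
\item $\Re\langle(\s A^\mu)^*\psi,\psi\rangle_\mu\geq0$ for $\psi\in\dom((\s A^\mu)^*)$.\dend
\end{enumerate}
\end{Hypothesis}

By closure, (a) and (b) hold with $\s A^\mu$ in place of $\s A$. In \cite{Wau16}, condition (b) is postulated for $t=0$ and then used for all $t$. Asking it for all $t$ loses nothing: by Proposition~\ref{p:allt}, it holds whenever the solution map of \cite[Theorem 5.2.3]{Wau16} is defined.

\begin{Hypothesis}[compactness]\label{h:cp}
There is a Hilbert space $\s Y$, compactly embedded into $\s X$, such that for every $\mu\geq\nu$ the space $\dom(\s A^\mu)$ with its graph norm embeds continuously into $L^2_\mu(\R;\s Y)$.\dend
\end{Hypothesis}

\begin{Definition}
The set $\SP$ consists of the pairs $(\s M,\s N)$ in $\Lsev$ for which there is $\s M'\in\Lsev$ with the following properties. For all $\mu\geq\nu$, $\phi\in H^1_\mu$ and $t\in\R$ we have $\|(\s M')^\mu\|\leq r$, $\s M\phi\in H^1_\mu$ and
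\begin{gather}
  \partial_{t,\mu}\s M\phi=\s M\partial_{t,\mu}\phi+\s M'\phi,\label{eq:com}\\
  \Re\langle Q_t(\partial_{t,\mu}\s M+\s N)\phi,\phi\rangle_\mu\geq c\|Q_t\phi\|_\mu^2 .\label{eq:pos}
\end{gather}
For such a pair we consider, on its natural domain, the operator
\[
  \s B(\s M,\s N)=\check\partial_t\s M+\s N+\check{\s A},\qquad\text{where}\quad
  \check\partial_t=\bigcap_{\mu\geq\nu}\partial_{t,\mu},\quad \check{\s A}=\bigcap_{\mu\geq\nu}\s A^\mu
\]
are intersections of graphs.\dend
\end{Definition}

In \cite{Wau16}, \eqref{eq:com} and \eqref{eq:pos} are required only on cores of $\partial_{t,\mu}$. They extend to $H^1_\mu$ by closure, so the class is the same.

The first theorem provides the solution operator; compare \cite[Theorem 3.4.6]{Wau16}.

\begin{Theorem}\label{t:sol}
Assume Hypothesis~\ref{h:A} and let $(\s M,\s N)\in\SP$. For every $\mu\geq\nu$, the operator $\s B(\s M,\s N)$ is closable in $L^2_\mu$, and its closure has a bounded inverse $\s S^\mu$ on $L^2_\mu$. We have
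\begin{equation}\label{eq:est}
   \|\s S^\mu\|\leq\frac1c,\qquad \|Q_t\s S^\mu f\|_\mu\leq\frac1c\|Q_tf\|_\mu\quad(f\in L^2_\mu,\ t\in\R).
\end{equation}
All $\s S^\mu$ agree on $\s D_\nu$ and so define an element $\sol(\s M,\s N)$ of $\Lsev$.
\end{Theorem}

The main theorem reads as follows. The case $\s N=0$ is \cite[Theorem 5.2.3]{Wau16}.

\begin{Theorem}\label{t:main}
Assume Hypotheses~\ref{h:A} and \ref{h:cp}, and fix $\s N\in\Lsev$. Then
\[
   \{\s M;\ (\s M,\s N)\in\SP\}\ni\s M\mapsto\sol(\s M,\s N)\in\Lsev
\]
is continuous on bounded sets, where both sides carry the weak operator topology.
\end{Theorem}

\section{Solution Theory via the Integrated Equation}\label{s:sol}
\keys{a common core $\cdot$ weak and strong solutions coincide $\cdot$ existence by duality $\cdot$ proof of Theorem~\ref{t:sol}}

In this section we assume Hypothesis~\ref{h:A}, fix $(\s M,\s N)\in\SP$ and write $\s B=\s B(\s M,\s N)$. We put
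\[
  \s V=\dom(\check\partial_t)\cap\dom(\check{\s A}),\qquad \s W_\mu=H^1_\mu\cap\dom(\s A^\mu),
\]
where $\s W_\mu$ carries the sum of the two graph norms. By \eqref{eq:com}, we have $\s V\subseteq\dom(\s B)$, and $\partial_{t,\mu}\s M+\s N+\s A^\mu$ is bounded from $\s W_\mu$ to $L^2_\mu$. The proof of Theorem~\ref{t:sol} needs two preparations.

\begin{Lemma}\label{l:core}
Let $\mu\geq\nu$ and $\eps>0$. Then $(\eps+\s J)^{-1}\s A^\mu\subseteq\s A^\mu(\eps+\s J)^{-1}$ and $\s R_\eps\s A^\mu\subseteq\s A^\mu\s R_\eps$. Moreover, $\s V$ is dense in $\s W_\mu$.
\end{Lemma}

\begin{proof}
We have $2\mu(\eps+\s J)=1+2\mu\eps+\s U$ with $\s U=2\mu\s J-1$ unitary. By the Neumann series, $(\eps+\s J)^{-1}$ and $\s R_\eps=(\eps+\s J)^{-1}\s J$ are norm limits of polynomials in $\s J$. As $\s A^\mu$ is closed, both inclusions follow from Hypothesis~\ref{h:A}(a).

The second inclusion holds for every weight, so $\s R_\eps$ maps $\dom(\s A)$ into $\s V$. Given $v\in\s W_\mu$, choose $\phi_n\in\dom(\s A)$ converging to $v$ in the graph norm of $\s A^\mu$. In $\s W_\mu$ we then have $\s R_\eps\phi_n\to\s R_\eps v$ as $n\to\infty$, and $\s R_\eps v\to v$ as $\eps\to0$.
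\end{proof}

In $L^2_\mu$ we define the \emph{integrated operator}
\[
   \s C=\s M+\s J\s N+\s A^\mu\s J,\qquad\dom(\s C)=\{u\in L^2_\mu;\ \s Ju\in\dom(\s A^\mu)\}.
\]
It is closed because $\s A^\mu$ is closed. It is densely defined because its domain contains $\dom(\s A^\mu)$.

\begin{Proposition}\label{p:int}
Let $\mu\geq\nu$. In $L^2_\mu\times L^2_\mu$, the graphs of $\s B$ and of $\s B|_{\s V}$ both have the closure
\[
   G=\{(u,f);\ u\in\dom(\s C),\ \s Cu=\s Jf\}.
\]
\end{Proposition}

\begin{proof}
The set $G$ is closed. Applying $\s J$ to $\s Bu=f$ shows that it contains the graph of $\s B$. It remains to approximate a given $(u,f)\in G$ from the graph of $\s B|_{\s V}$.

Put $u_\eps=\s R_\eps u=(\eps+\s J)^{-1}\s Ju$, which lies in $\s W_\mu$ by Lemma~\ref{l:core}. Applying $(\eps+\s J)^{-1}=\partial_t\s R_\eps$ to $\s Cu=\s Jf$ gives
\[
   \partial_t\s R_\eps\s Mu+\s R_\eps\s Nu+\s Au_\eps=\s R_\eps f .
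\]
From $u=(1+\eps\partial_t)u_\eps$ and \eqref{eq:com} we get $\s Mu=(1+\eps\partial_t)\s Mu_\eps-\eps\s M'u_\eps$. Since $\eps\partial_t\s R_\eps=1-\s R_\eps$, it follows that
\[
  (\partial_t\s M+\s N+\s A)u_\eps=\s R_\eps f+(1-\s R_\eps)\s M'u_\eps+\s Nu_\eps-\s R_\eps\s Nu .
\]
As $\eps\to0$, we have $u_\eps\to u$, and the right-hand side tends to $f$. The density of $\s V$ in $\s W_\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sol}]
Since $\s J$ is one-to-one, $G$ is the graph of an operator. So $\s B$ is closable.

\emph{The estimates.} For $\phi\in\s V$, adding \eqref{eq:pos} and Hypothesis~\ref{h:A}(b) gives $c\|Q_t\phi\|^2\leq\Re\langle Q_t\s B\phi,Q_t\phi\rangle$. Hence, by Proposition~\ref{p:int},
\begin{equation}\label{eq:apr}
   c\|Q_tu\|_\mu\leq\|Q_tf\|_\mu\qquad((u,f)\in G,\ t\in\R).
\end{equation}
Letting $t\to\infty$ yields $c\|u\|_\mu\leq\|f\|_\mu$. In particular, $\s B^\mu$ and $\s C$ are one-to-one.

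\emph{Existence.} Taking adjoints in Hypothesis~\ref{h:A}(a) gives $\s J^*\s A^*\subseteq\s A^*\s J^*$. For $\psi\in\dom(\s A^*)$ put
\[
  \phi=\s J^*\psi\in H^1_\mu\cap\dom(\s A^*),\qquad \s T\psi=\s M^*\psi+\s N^*\phi+\s A^*\phi .
\]
We have $\langle\s M^*\psi,\phi\rangle=\langle\psi,\s J\partial_t\s M\phi\rangle=\langle\phi,\partial_t\s M\phi\rangle$. So \eqref{eq:pos}, with $t\to\infty$, and Hypothesis~\ref{h:A}(c) give $\Re\langle\s T\psi,\phi\rangle\geq c\|\phi\|^2$. Therefore $c\|\s J^*\psi\|\leq\|\s T\psi\|$.

Let $f\in L^2_\mu$. By this inequality, $\s T\psi\mapsto\langle f,\s J^*\psi\rangle$ is a well-defined bounded functional on $\ran(\s T)$. The Riesz theorem provides $u\in L^2_\mu$ with $\langle u,\s T\psi\rangle=\langle f,\s J^*\psi\rangle$, that is,
\[
   \langle\s Ju,\s A^*\psi\rangle=\langle\s Jf-\s Mu-\s J\s Nu,\psi\rangle\qquad(\psi\in\dom(\s A^*)).
\]
As $(\s A^\mu)^{**}=\s A^\mu$, this says $(u,f)\in G$. Thus $\s S^\mu$ exists and satisfies \eqref{eq:est}.

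\emph{Independence of $\mu$.} Let $f\in\s D_\nu$. Choose $\phi_n\in\s V$ with $\phi_n\to\s S^\mu f$ and $\s B\phi_n\to f$ in $L^2_\mu$. By \eqref{eq:apr} for the weight $\nu$,
\[
  c\|Q_t(\phi_n-\s S^\nu f)\|_\nu\leq\|Q_t(\s B\phi_n-f)\|_\nu\leq e^{(\mu-\nu)t}\|\s B\phi_n-f\|_\mu\to0 .
\]
Hence $\s S^\mu f=\s S^\nu f$ on $(-\infty,t)$ for every $t$.
\end{proof}

\section{The Weak Operator Topology}\label{s:weak}
\keys{compactness between two weights $\cdot$ proof of Theorem~\ref{t:main}}

The first lemma is a version of the Aubin--Lions theorem \cite{Sim87} on the whole line.

\begin{Lemma}\label{l:cp}
Let $\s Y$ be compactly embedded into $\s X$. A set $W$ that is bounded in $H^1_\nu$, in $L^2_\nu(\R;\s Y)$ and in $L^2_{\nu+2}$ is relatively compact in $L^2_{\nu+1}$.
\end{Lemma}

\begin{proof}
Let $T>0$. The unit ball of $\s Y$ is totally bounded in $\s X$. So there is an orthogonal projection $P$ of finite rank in $\s X$ with $\|(1-P)y\|_{\s X}\leq e^{-2T}\|y\|_{\s Y}$ for $y\in\s Y$. Integrating separately over $t<-T$, $|t|\leq T$ and $t>T$, we find
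\[
  \|w-\mathds 1_{[-T,T]}Pw\|_{\nu+1}^2\leq e^{-2T}\big(\|w\|_{\nu+2}^2+\|w\|_{L^2_\nu(\R;\s Y)}^2+\|w\|_\nu^2\big).
\]
The functions $Pw$, $w\in W$, are bounded in $H^1((-T,T);\ran(P))$. By the Arzel\`a--Ascoli theorem they form a totally bounded set in $C([-T,T];\ran(P))$. As $T$ is arbitrary, $W$ is totally bounded in $L^2_{\nu+1}$.
\end{proof}

\begin{Lemma}\label{l:el}
Consider operators and nets in a Hilbert space.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $(E_\iota)_\iota$ be a bounded net of operators tending to $0$ in the weak operator topology, and let $(w_\iota)_\iota$ lie in a compact set. Then $E_\iota w_\iota\wto0$.
\item Let $C$ be densely defined, closed and one-to-one, and let $(x_\iota)_\iota$ be a bounded net in $\dom(C)$ with $Cx_\iota\wto0$. Then $x_\iota\wto0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For fixed $\psi$, the functionals $\langle\psi,E_\iota\,\cdot\,\rangle$ are equicontinuous and tend to $0$ pointwise, hence uniformly on compact sets.

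(b) We have $\langle C^*\psi,x_\iota\rangle\to0$ for $\psi\in\dom(C^*)$, and $\ran(C^*)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(\s M_\iota)_\iota$ be a bounded net converging to $\s M$ in the weak operator topology, with $(\s M_\iota,\s N),(\s M,\s N)\in\SP$. For $f\in C_c(\R;\s X)$ put
\[
   u_\iota=\sol(\s M_\iota,\s N)f,\qquad u=\sol(\s M,\s N)f .
\]
By \eqref{eq:est}, $(u_\iota)_\iota$ is bounded in every $L^2_\mu$, $\mu\geq\nu$. By Proposition~\ref{p:int},
\begin{equation}\label{eq:iota}
   \s A\s Ju_\iota=\s Jf-\s M_\iota u_\iota-\s J\s Nu_\iota .
\end{equation}
So $(\s Ju_\iota)_\iota$ is bounded in $\dom(\s A^\nu)$, and hence in $L^2_\nu(\R;\s Y)$. It is also bounded in $H^1_\nu$ and in $L^2_{\nu+2}$. By Lemma~\ref{l:cp}, it lies in a compact subset of $L^2_{\nu+1}$.

We now work in $L^2_{\nu+1}$. Put $\s K_\iota=\s M_\iota-\s M$ and $\s E_\iota=\s K_\iota-\s J(\s M_\iota'-\s M')$. The net $(\s E_\iota)_\iota$ is bounded, and \eqref{eq:com} yields
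\[
   \s J\s K_\iota=\s E_\iota\s J .
\]
The left-hand side tends to $0$ in the weak operator topology. Since $\ran(\s J)$ is dense, so does $\s E_\iota$. By Lemma~\ref{l:el}(a), $\s J\s K_\iota u_\iota=\s E_\iota\s Ju_\iota\wto0$. Lemma~\ref{l:el}(b), applied to $\s J$, gives $\s K_\iota u_\iota\wto0$.

Let $\s C$ be the integrated operator of $(\s M,\s N)$. Subtracting \eqref{eq:iota} from $\s Cu=\s Jf$, we obtain
\[
   \s C(u-u_\iota)=\s K_\iota u_\iota\wto0 .
\]
By \eqref{eq:apr}, $\s C$ is one-to-one. So Lemma~\ref{l:el}(b) gives $u_\iota\wto u$ in $L^2_{\nu+1}$.

Finally, let $\mu\geq\nu$ and $g\in C_c(\R;\s X)$. Then
\[
   \langle g,u_\iota-u\rangle_\mu=\langle e^{2(\nu+1-\mu)t}g,u_\iota-u\rangle_{\nu+1}\to0 .
\]
The space $C_c(\R;\s X)$ is dense in $L^2_\mu$, and the solution operators have norm at most $1/c$. Hence $\sol(\s M_\iota,\s N)^\mu\to\sol(\s M,\s N)^\mu$ in the weak operator topology.
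\end{proof}

\begin{Remark}
The proof also covers varying right-hand sides, as in \cite[Remark 5.2.9(b)]{Wau16}. Let $(f_\iota)_\iota$ be bounded in $L^2_\nu$ and supported in a fixed half-line $[a,\infty)$, with $f_\iota\wto f$. This net is bounded and converges weakly in every $L^2_\mu$, $\mu\geq\nu$. For $u_\iota=\sol(\s M_\iota,\s N)f_\iota$, we replace $f$ by $f_\iota$ in \eqref{eq:iota} and obtain $\s C(u-u_\iota)=\s K_\iota u_\iota+\s J(f-f_\iota)\wto0$. Thus again $u_\iota\wto u$ in every $L^2_\mu$.\rend
\end{Remark}

\section{The Norm and the Strong Operator Topologies}\label{s:strong}
\keys{a continuity estimate $\cdot$ strong convergence $\cdot$ a resonance example}

No compactness is needed in this section. Part (a) of the next theorem is \cite[Theorem 5.1.4]{Wau16}.

\begin{Theorem}\label{t:ns}
Assume Hypothesis~\ref{h:A}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $(\s M,\s N),(\s O,\s P)\in\SP$ and $\mu\geq\nu$. Put $\s S_1=\sol(\s M,\s N)^\mu$ and $\s S_2=\sol(\s O,\s P)^\mu$. Then
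\[
 \|(\s S_1\s S_2^{-1}-1)\s J\s S_2\|\leq\frac1c\Big(\|(\s M-\s O)\s S_2\|+\|(\s M'-\s O')\s J\s S_2\|+\|(\s N-\s P)\s J\s S_2\|\Big).
\]
\item Let $(\s M_\iota,\s N_\iota),(\s O,\s P)\in\SP$. If $\s M_\iota\to\s O$, $\s M'_\iota\to\s O'$ and $\s N_\iota\to\s P$ in the strong operator topology, then $\sol(\s M_\iota,\s N_\iota)\to\sol(\s O,\s P)$ in that topology.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\phi\in\s W_\mu$ we have $\s S_1^{-1}\phi=(\partial_t\s M+\s N+\s A)\phi$, and likewise for $\s S_2$. So \eqref{eq:com} gives
\[
  (\s S_1-\s S_2)\s S_2^{-1}\phi=\s S_1\big((\s O-\s M)\partial_t\phi+(\s O'-\s M')\phi+(\s P-\s N)\phi\big).
\]
For (a), insert $\phi=\s J\s S_2f$, which lies in $\s W_\mu$ by Proposition~\ref{p:int}. For (b), take $(\s M,\s N)=(\s M_\iota,\s N_\iota)$. The identity gives convergence on $\s S_2^{-1}[\s V]$. This set is dense by Proposition~\ref{p:int}, and \eqref{eq:est} finishes the proof.
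\end{proof}

In \cite[Theorem 5.1.3]{Wau16}, part (b) is stated without the assumption $\s M_\iota'\to\s O'$. The proof there deduces it from the other assumptions. This deduction fails, and the assumption cannot be dropped.

\begin{Example}
Let $\s X=\ell^2(\mathbb N_0)$, with unit vectors $e_k$, and let $\nu=2$. Let $\s A$ act pointwise in time as the skew-selfadjoint operator $e_k\mapsto ike_k$. Then Hypotheses~\ref{h:A} and \ref{h:cp} hold. For $n\geq2$ define a selfadjoint operator $V_n(t)$ by
\[
  V_n(t)e_0=e^{-int}e_n,\qquad V_n(t)e_n=e^{int}e_0,\qquad V_n(t)e_k=0\quad(k\neq0,n).
\]
Let $\s M_n$ be multiplication by $1+V_n(t)/n$. Then $\s M_n\to1$ in norm, $\s M_n\geq\frac12$ and $\|\s M_n'\|=1$. Integration by parts gives
\[
  \Re\langle Q_t\partial_t\s M_n\phi,\phi\rangle_\mu\geq\langle Q_t(\mu\s M_n+\tfrac12\s M_n')\phi,\phi\rangle_\mu\geq\tfrac12\|Q_t\phi\|^2_\mu .
\]
So $(\s M_n,0)$ and $(1,0)$ belong to $\mathrm{SP}_{1/2,2,1}(\s X)$.

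Choose $0\neq b\in C_c^\infty(0,1)$. Put $a=-ib'$, $f=a'e_0$ and $u_n=ae_0+be^{-int}e_n$. Then
\[
  \s M_nu_n=\Big(a+\frac bn\Big)e_0+\Big(b+\frac an\Big)e^{-int}e_n,\qquad
  (\partial_t\s M_n+\s A)u_n=f+\frac1n\big(b'e_0+a'e^{-int}e_n\big).
\]
Since $\sol(1,0)f=ae_0$, the bound \eqref{eq:est} shows that, in every $L^2_\mu$,
\[
   \sol(\s M_n,0)f-\sol(1,0)f=be^{-int}e_n+O(1/n).
\]
This does not tend to $0$ in norm, not even in $L^2((0,1);\s X)$. In particular, the conclusion of Theorem~\ref{t:main} cannot be improved to strong convergence, even for norm convergent material laws.\rend
\end{Example}

\section{Comments}\label{s:com}

We first justify our form of Hypothesis~\ref{h:A}(b). The pair $(c\s J,0)$ always belongs to $\SP$. So the statement of \cite[Theorem 5.2.3]{Wau16} presupposes that this pair has a solution operator.

\begin{Proposition}\label{p:allt}
Assume Hypothesis~\ref{h:A}, but with \textup{(b)} only for $t=0$. Suppose that $\s B(c\s J,0)$ has a densely defined bounded inverse in $L^2_\mu$ for every $\mu\geq\nu$. Then \textup{(b)} holds for all $t\in\R$.
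\end{Proposition}

\begin{proof}
We have $\s B(c\s J,0)=c+\check{\s A}$, whose closure is $c+\s A^\mu$. So $\s R=(c+\s A^\mu)^{-1}$ is a bounded operator on $L^2_\mu$. By (a) it commutes with $\s J$, hence with $\partial_{t,\mu}$. The latter generates the translations $\tau_h\phi=\phi(\cdot+h)$, $h\in\R$. For $\phi\in H^1_\mu$, the function $s\mapsto\tau_{h-s}\s R\tau_s\phi$ therefore has derivative $0$, and so $\s R\tau_h=\tau_h\s R$. Thus $\tau_h\s A^\mu\subseteq\s A^\mu\tau_h$ for all $h$, and
\[
  \Re\langle Q_t\s A\phi,\phi\rangle_\mu=e^{-2\mu t}\Re\langle Q_0\s A^\mu\tau_t\phi,\tau_t\phi\rangle_\mu\geq0\qquad(\phi\in\dom(\s A)).\qedhere
\]
\end{proof}

The condition at $t=0$ alone does not guarantee a solution operator. In \cite{Wau16}, the passage to all $t$ relies on Proposition 3.2.8 there. That proposition derives $\tau_h\s A^\mu\subseteq\s A^\mu\tau_h$ from (a), but this can fail for $h>0$.

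\begin{Example}
Let $\s X=L^2(0,1)$. Let $\s A=\partial_x$ be defined on those $\phi\in\bigcap_{\mu\geq\nu}L^2_\mu(\R;H^1(0,1))$ with $\phi(t,0)=0$ for almost all $t<0$. Then (a) holds, and (b) holds for $t=0$. Hypothesis~\ref{h:cp} holds with $\s Y=H^1(0,1)$. Condition (c) holds because $\s A^\mu$ extends the m-accretive operator that has the boundary condition for all times. Yet for every $g\in C_c^\infty(0,\infty)$, the function $g(t-x)$ lies in the kernel of $\s B(1,0)$.\rend
\end{Example}

Next we record what is borrowed. The framework and the results reproved here are Waurick's. The commutator calculation with $(1+\eps\partial_t)^{-1}$ and the core in Lemma~\ref{l:core} come from \cite{PTWW13,Wau15,Wau16}. So does the use of causality to remove the dependence of $\s S^\mu$ on the weight. Our solution theory follows Friedrichs' scheme \cite{Fri44,Fri58}: weak solutions exist by duality, and mollification shows that they are strong. In this scheme one regularization suffices, whereas \cite[Section 3.3]{Wau16} uses a second one to determine the adjoint of $\s B$. Integrating an equation once is the usual way to define mild solutions of Cauchy problems; see \cite[Section 3.1]{ABHN11}. The idea of passing to the limit by Aubin--Lions compactness is from \cite{Wau13}.

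The contribution of this note is to combine the integrated equation with compactness between two weights, which reduces the limit passage to the two identities $\s J\s K_\iota=\s E_\iota\s J$ and $\s C(u-u_\iota)=\s K_\iota u_\iota$. The argument uses the scale of weights that the hypotheses of \cite{Wau16} provide. It does not address the formulation for a single weight in \cite{Wau13}, or the separate results on ordinary differential equations in \cite[Chapter 4]{Wau16}.

\end{document}
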